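\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\bB{{\mathbf B}}\newcommand\bC{{\mathbf C}}
\newcommand\bD{{\mathbf D}}\newcommand\bE{{\mathbf E}}
\newcommand\bG{{\mathbf G}}\newcommand\bH{{\mathbf H}}
\newcommand\bM{{\mathbf M}}\newcommand\bO{{\mathbf O}}
\newcommand\bP{{\mathbf P}}\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}\newcommand\bU{{\mathbf U}}
\newcommand\bV{{\mathbf V}}\newcommand\bX{{\mathbf X}}
\newcommand\bY{{\mathbf Y}}\newcommand\bZ{{\mathbf Z}}
\newcommand\tG{{\widetilde\bG}}
\newcommand\tH{{\widetilde\bH}}
\newcommand\cA{{\mathcal A}}\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}\newcommand\cL{{\mathcal L}}
\newcommand\FF{{\mathbb F}}\newcommand\GG{{\mathbb G}}
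\newcommand\qlb{{\overline{\mathbb Q}}_\ell}
\newcommand\GL{{\mathbf{GL}}}
\newcommand\Fr{{\mathrm{Fr}}}
\newcommand\Nm{{\mathrm{Nm}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ind{Ind}
\newcommand\PG{{\boldsymbol\Phi}_{\bG,\rho,\psi}}
\newcommand\PT{{\boldsymbol\Phi}_{\bT,\rho,\psi}}

\begin{document}

\title{The trace function of a $\gamma$-sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a split connected reductive group over a finite field. Braverman and Kazhdan attached to a Weyl-invariant family $\rho$ of cocharacters a central function $\Phi_{G,\rho,\psi}$ and a sheaf $\PG$. For $\GL(n)$ and in semisimple rank at most one, they proved that the function is the trace of Frobenius on the sheaf.

We give a short proof for all $\bG$, in every characteristic. Earlier proofs rest on Lusztig's theorem comparing character sheaves with Deligne--Lusztig characters. We obtain the required comparison directly, by writing one fixed point scheme as an intersection in two ways.
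\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Let $F=\FF_q$ have characteristic $p$. Fix a prime $\ell\ne p$, a square root of $q$ in $\qlb$, and a non-trivial character $\psi:F\to\qlb^\times$. Schemes are considered over $\overline F$ and are usually written in boldface; the same letter in ordinary type stands for the set of $F$-points. Traces on complexes are alternating sums. The trace function of a Weil complex $\cA$ is denoted by $\chi(\cA)$, and $\cL_\psi$ is the Artin--Schreier sheaf with $\chi(\cL_\psi)=\psi$. For an automorphism $\tau$ of $\bX$, we write $\bX^\tau$ for its fixed point \emph{scheme} and put
$L(\tau,\bX)=\Tr(\tau^*,H^*_c(\bX,\qlb))$.

Throughout, $\bG$ is a split connected reductive group over $F$, with a split maximal torus $\bT$, a Borel subgroup $\bB=\bT\bU$ and Weyl group $W$. Put $\cB=\bG/\bB$, $d=\dim\bG$ and $N=\dim\bU$. The sign character of any Weyl group is denoted by $\eps$. For $w\in W$ let $T_w\subset\bT$ be the group of fixed points of $\Fr_w=w\circ\Fr$. A character $\theta$ of $T_w$ gives a Deligne--Lusztig virtual character $R_{\theta,w}$ of $G$ (see \ref{ss:DL}).

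\subsection{$\gamma$-functions}\label{ss:functions}
The function $(-1)^nq^{-n^2/2}\psi(\tr g)$ on $\GL(n,F)$ is central, so it acts on an irreducible representation $\pi'$ by a scalar $\gamma_\psi(\pi')$.

In \cite{BK} this scalar is transferred to $G$ as follows. Let $\rho=(\lambda_1,\dots,\lambda_n)$ be a family of cocharacters of $\bT$ which is $W$-invariant up to order. Put $\bT_\rho=\GG_m^n\subset\GL(n)$ and
\[
\mathbf p:\bT_\rho\to\bT,\qquad \mathbf p(x)=\textstyle\prod_i\lambda_i(x_i).
\]
A \emph{lift} of $w\in W$ is a permutation $w'\in S_n$ with $\lambda_{w'(i)}=w\lambda_i$ for all $i$. Then $\mathbf p\circ w'=w\circ\mathbf p$, and $\mathbf p$ maps the group $T_{\rho,w'}$ of fixed points of $w'\circ\Fr$ to $T_w$. Given an irreducible representation $\pi$ of $G$, choose $R_{\theta,w}$ in which it occurs, a lift $w'$, and a constituent $\pi'$ of the virtual character $R_{\theta\circ\mathbf p,w'}$ of $\GL(n,F)$. Set
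\begin{equation}\label{e:def}
\gamma_{G,\rho,\psi}(\pi)=\gamma_\psi(\pi').
\end{equation}
Our proof will also show that the choices do not matter. The central function $\Phi_{G,\rho,\psi}$ is determined by the requirement that $\sum_g\Phi_{G,\rho,\psi}(g)\pi(g)$ be the scalar \eqref{e:def} for every $\pi$.

\subsection{$\gamma$-sheaves}\label{ss:sheaves}
Put $\PT=\mathbf p_!\tr^*\cL_\psi[n](\frac n2)$. A lift $w'$ preserves $\tr$, so it gives an isomorphism $w^*\PT\simeq\PT$. Following \cite{BK}, we multiply this isomorphism by $\eps(w)\eps(w')$. The lift which is increasing on each set $\{i:\lambda_i=\lambda\}$ depends multiplicatively on $w$, so these lifts make $\PT$ a $W$-equivariant complex. (The traces computed below are the same for all lifts.) Then $W$ acts on the induced complex, as recalled in Section \ref{s:ind}, and the $\gamma$-sheaf is
\[
\PG=\bigl(\Ind_\bT^\bG\PT\bigr)^W .
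\]

\begin{Thm}\label{t:main}
For every $\bG$ and $\rho$ as above,
\[
\chi(\PG)=\Phi_{G,\rho,\psi}.
\]
\end{Thm}

Braverman and Kazhdan proved this for $\GL(n)$ and in semisimple rank $\le1$, and conjectured it in general. They assume that $\rho$ is ``good'', which makes $\PG$ an irreducible perverse sheaf. We shall not need this assumption. Their results on convolution of sheaves are not discussed here.

\subsection{Earlier work}
In \cite{BK} the general case is reduced to a vanishing conjecture. That conjecture was proved by Cheng and Ng\^o \cite{CN} for $\GL(n)$, and by Chen \cite{Ch} for all groups under a restriction on $p$. The work closest to ours is that of Laumon and Letellier \cite{LL}, who prove Theorem \ref{t:main}, also for non-split groups, without the vanishing conjecture. They express $\Phi_{G,\rho,\psi}$ as an average over $W$ of Deligne--Lusztig inductions; formula \eqref{e:LL} below is theirs.

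What then remains is to identify Deligne--Lusztig induction with induction of sheaves. This is the deep ingredient of both \cite{BK} and \cite{LL}. It is a theorem of Lusztig \cite{Lu}, proved within the theory of character sheaves and extended to all $q$ by Shoji \cite{Sh}. Braverman and Polishchuk \cite{BP} proposed another approach, conditional on a generalized trace formula. Gaitsgory, Rozenblyum and Varshavsky \cite{GRV} have reproved the theorem by means of higher categorical traces, along the lines of \cite{Ga}.

\subsection{The method}
We replace this ingredient by the direct argument of Section \ref{s:DL}. Let $\bX$ be the smooth compactification of a Deligne--Lusztig variety, and let $g\in G$. The scheme $\bX^g$ is the intersection of the diagonal of $\bX$ with the graph of $g$. It is also cut out, by equations involving Frobenius, in a power of the Grothendieck--Springer space. The first intersection number computes Deligne--Lusztig characters and the second computes traces on stalks. They agree because, by a formula of Fulton, each depends only on the scheme $\bX^g$.

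No character sheaves, restriction functors or Green functions occur, and all $p$ and $q$ are treated at once. Besides general facts on intersection theory and $\ell$-adic sheaves (see Section \ref{s:fixed}), we use three results of \cite{DL}, stated in \ref{ss:DL}, and the Hasse--Davenport relation. From \cite{BK} we take only definitions.

The compactification comes from \cite[\S9]{DL}. The description of the Springer action by components of the Steinberg variety goes back to \cite{KL}; see also \cite{CG}. Fulton's formula was used to compare intersection classes on one scheme by Siebert \cite{Si}. Our double count may be viewed as a classical counterpart of the interchange of two traces in \cite{Ga,GRV}.

\section{The induction functor}\label{s:ind}

In this section we recall the action of $W$ on an induced complex and compute the trace function of the invariants.

\subsection{The spaces $\tG_\bP$}\label{ss:tG}
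For a parabolic subgroup $\bP$, let $\tG_\bP$ be the inverse image of the diagonal under the smooth map
\[
\bG\times\bG/\bP\to\bG/\bP\times\bG/\bP,\qquad(g,x)\mapsto(x,gx).
\]
It is smooth of dimension $d$, and its normal bundle in $\bG\times\bG/\bP$ is the pull-back of the tangent bundle of $\bG/\bP$. Since the tangent bundle of $\bG$ is trivial,
\begin{equation}\label{e:trivial}
\text{the tangent bundle of $\tG_\bP$ has the $K$-class of a trivial bundle.}
\end{equation}

Put $\tG=\tG_\bB$. Let $\mu:\tG\to\bG$ be the projection, and let $\alpha(g,x\bB)\in\bT$ be the class of $x^{-1}gx$ modulo $\bU$. Put $\nu=(\mu,\alpha):\tG\to\bG\times\bT$. The subscript $rs$ will mean restriction to the regular semisimple locus. The space $\tG_{rs}\simeq\bG/\bT\times\bT_{rs}$ is a $W$-torsor over $\bG_{rs}$, with $w(x\bT,t)=(xw^{-1}\bT,w(t))$. For $\bP\supset\bB$, its quotient by the Weyl group of $\bP$ is $\tG_{\bP,rs}$.

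\subsection{The Steinberg variety}\label{ss:St}
Let $\bO_w\subset\cB\times\cB$ be the $\bG$-orbit of $(\bB,w\bB)$. The part of $\bZ=\tG\times_\bG\tG$ lying over $\bO_w$ is a homogeneous bundle whose fibre is the connected group $\bB\cap w\bB w^{-1}$. It is therefore irreducible of dimension $d$. So the irreducible components of $\bZ$ are the $d$-dimensional varieties
\[
\bZ_w=\overline{\{(wy,y):y\in\tG_{rs}\}},\qquad w\in W.
\]
In particular $\dim(\bZ\setminus\bZ_{rs})<d$, so that $\mu$ and $\nu$ are small. Thus, up to the shift by $d$, the complexes $\mu_!\qlb$ and $\cK=\nu_!\qlb$ are the intermediate extensions of their restrictions over $\bG_{rs}$. The action of $W$ on $\tG_{rs}$ therefore gives an action on $\mu_!\qlb$ (the Springer action) and a $W$-equivariant structure on $\cK$.

Write $\Fr_w$ also for the Frobenius $(g,t)\mapsto(\Fr\, g,\Fr_wt)$ of $\bG\times\bT$. We obtain a morphism
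\begin{equation}\label{e:kappa}
\Fr_w^*\cK\to\cK,
\end{equation}
and it is the only one which over $\bG_{rs}$ is the pull-back by $y\mapsto w\Fr\, y$. For $g\in G$ and $t\in T_w$, let $k_w(g,t)$ be its trace on the stalk $\cK_{(g,t)}$.

\subsection{Induction}
Let $\cA$ be a complex on $\bT$ with commuting Weil and $W$-equivariant structures. By definition and the projection formula,
\[
\Ind_\bT^\bG\cA=\mu_!\alpha^*\cA[2N](N)=(\mathrm{pr}_\bG)_!(\cK\otimes\mathrm{pr}_\bT^*\cA)[2N](N),
\]
and $W$ acts through both tensor factors. The stalk at $g$ is the finite sum
\begin{equation}\label{e:stalk}
\textstyle\bigoplus_{t\in\bT}\cK_{(g,t)}\otimes\cA_t[2N](N),
\end{equation}
where the action on $\bigoplus_t\cK_{(g,t)}=(\mu_!\qlb)_g$ is the Springer action.

\smallskip\noindent{\it Remark.}
In \cite{BK} the action is defined after pull-back along a surjection $\bG_1\times\bG_2\to\bG$ with central kernel. On the first factor it is extended from the regular semisimple locus. On the second, $\cA$ is the skyscraper sheaf at $1$ and the action is the Springer action. The action on \eqref{e:stalk} is compatible with such pull-backs and with products, and on each factor it is the one just named. Hence the two definitions give the same traces.

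\begin{Lem}\label{l:ind}
For $t\in T_w$ let $a_w(t)$ be the trace of $\Fr_w^*\cA\to\cA$ on $\cA_t$. Then
\[
\chi\bigl((\Ind_\bT^\bG\cA)^W\bigr)(g)=\frac{q^{-N}}{|W|}\sum_{w\in W}\sum_{t\in T_w}k_w(g,t)\,a_w(t).
\]
\end{Lem}

\begin{proof}
The trace of Frobenius on the invariants is the average of the traces of its composites with the elements $w\in W$. The composite with $w$ maps the summand of \eqref{e:stalk} with index $\Fr_wt$ to the one with index $t$. So only $t\in T_w$ contribute.
\end{proof}

\section{Two fixed point formulas}\label{s:fixed}

This section collects general facts, in which no group appears.

\subsection{Fulton's class}
Let $\bD$ be a smooth closed subvariety of codimension $c$ in a smooth variety $\bV$. For a scheme $\bC$ over $\bV$, denote by
\[
\bD^!:A_j(\bC)\to A_{j-c}(\bC\times_\bV\bD)
\]
the refined Gysin map on Chow groups. These maps commute with proper push-forward and with restriction to open subsets. They are compatible with composition, also with flat pull-backs between smooth varieties \cite[6.2, 6.5, 6.6]{Fu}. Diagonals are denoted by $\Delta$.

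Let $\bE$ be a closed subscheme of a smooth variety $\bM$, with Segre class $s(\bE,\bM)$. By \cite[Example 4.2.6]{Fu}, the class $c(T\bM|_\bE)\cap s(\bE,\bM)$ depends only on the scheme $\bE$, and not on the embedding. For proper $\bE$, let $e(\bE)$ be the degree of its zero-dimensional component.

\begin{Lem}\label{l:fulton}
Let $f:\bM\to\bV$ be a morphism, where $\bM$ is smooth of pure dimension $c$. Let $\bE$ be an open and closed subscheme of $f^{-1}(\bD)$ which is proper over $\overline F$. Suppose that $T\bM$ and the normal bundle $\mathcal N$ of $\bD$ pull back to the same $K$-class on $\bE$. Then the part of $\bD^![\bM]$ supported on $\bE$ has degree $e(\bE)$.
\end{Lem}

\begin{proof}
By \cite[Proposition 6.1(a)]{Fu}, this part is the zero-dimensional component of $c(f^*\mathcal N)\cap s(\bE,\bM)$.
\end{proof}

\begin{Cor}\label{c:lef}
If $u$ is an automorphism of a smooth projective variety $\bM$, then $L(u,\bM)=e(\bM^u)$.
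\end{Cor}

\begin{proof}
We may assume that $\bM$ has pure dimension. Take $f=(1,u)$ and $\bD=\Delta\subset\bM\times\bM$. The degree of $\Delta^![\bM]$ is $L(u,\bM)$ by the Lefschetz formula.
\end{proof}

\subsection{The Lefschetz formula over a base}
Let $\bM$ be smooth of pure dimension $d$, let $\nu:\bM\to\bS$ be proper, and let $\varphi$ be the Frobenius of some $F$-structure on $\bS$. Let $\bC\subset\bM\times\bM$ be a closed irreducible subvariety of dimension $d$ such that $\nu(x)=\varphi\nu(y)$ for $(x,y)\in\bC$. The fundamental class of $\bC$ is a morphism $\mathrm{pr}_1^*\qlb\to\mathrm{pr}_2^!\qlb$ on $\bC$. Its push-forward is a morphism
\[
\kappa_\bC:\varphi^*\nu_!\qlb\to\nu_!\qlb .
\]

\begin{Lem}\label{l:local}
If $\varphi(z)=z$, then the trace of $\kappa_\bC$ on the stalk at $z$ is the degree of the part of $\Delta^![\bC]$ lying over $z$.
\end{Lem}

\begin{proof}
For the constant sheaf on a smooth variety, the trace map of \cite[1.2.2]{Va} is by its definition the restriction
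\[
H^{2d}_\bC(\bM\times\bM,\qlb(d))\to H^{2d}_{\bC\cap\Delta}(\bM,\qlb(d)).
\]
It sends the class of $\bC$ to the class of $\Delta^![\bC]$, since cycle classes commute with Gysin maps \cite[\S2.1]{KS}. By the Lefschetz--Verdier formula, trace maps commute with proper push-forward \cite[Proposition 1.2.5]{Va}. So the degree in question is the local term of $\kappa_\bC$ at $z$. Finally, Frobenius is contracting at $z$, and so this local term is the trace on the stalk \cite[Theorem 2.1.3]{Va}.
\end{proof}

\section{Deligne--Lusztig characters}\label{s:DL}

\subsection{Recollections}\label{ss:DL}
Let $\bX_w=\{x\in\cB:(x,\Fr\, x)\in\bO_w\}$. For a representative $\dot w$ of $w$, the variety
\[
\bY_w=\{x\bU\in\bG/\bU:x^{-1}\Fr\, x\in\bU\dot w\bU\}
\]
is a $T_w$-torsor over $\bX_w$. Let $(g,t)\in G\times T_w$ act on it by $x\bU\mapsto gxt^{-1}\bU$. By definition,
\begin{equation}\label{e:R}
R_{\theta,w}(g)=\frac1{|T_w|}\sum_{t\in T_w}L((g,t),\bY_w)\,\theta(t).
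\end{equation}
Fix $m>0$ divisible by $|W|$ and by $n!$. Define $\Nm_w:\bT(\FF_{q^m})\to T_w$ by $\Nm_w(t)=\prod_{j=0}^{m-1}\Fr_w^jt$. Two pairs $(w,\theta)$ are \emph{geometrically conjugate} if their characters $\theta\circ\Nm_w$ lie in one $W$-orbit. We use the following facts from \cite[3.2, 6.3, 7.5]{DL}.

\begin{enumerate}
\item[(A)] Let $\tau=su$ be an automorphism of finite order of a variety $\bX$, where $s$ and $u$ are powers of $\tau$ of orders prime to $p$ and a power of $p$ respectively. Then $L(\tau,\bX)=L(u,\bX^s)$.
\item[(B)] If two of the $R_{\theta,w}$ have a common irreducible constituent, the corresponding pairs are geometrically conjugate.
\item[(C)] The characteristic function of $1\in G$ is
\[
\delta_1=\frac{q^{-N}}{|W|}\sum_{w\in W}\frac{\eps(w)}{|T_w|}\sum_\theta R_{\theta,w}.
\]
In particular, each irreducible representation occurs in some $R_{\theta,w}$.
\end{enumerate}

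Let $g=su$ be the Jordan decomposition of $g\in G$. For $t\in\bT$ put
\[
\cB(s,t)=\{x\bB:x^{-1}sx\in t\bU\},\qquad h_w(g,t)=L(g,\bX_w\cap\cB(s,t)).
\]
The sets $\cB(s,t)$ are closed and $g$-stable, and they are empty unless $t$ is conjugate to $s$. So they form a finite partition of $\cB^s$ into open and closed subsets. A point $x\in\cB^g$ lies in $\cB(s,t)$ exactly when $\alpha(g,x)=t$.

\begin{Lem}\label{l:R}
One has $R_{\theta,w}(g)=\sum_{t\in T_w}h_w(g,t)\,\theta(t)$.
\end{Lem}

\begin{proof}
Let $t\in T_w$. The fixed locus $\bY'$ of $(s,t)$ in $\bY_w$ is the full preimage of $\bX_w\cap\cB(s,t)$. Hence
\[
h_w(g,t)=L(u,\bY'/T_w)=\frac1{|T_w|}\sum_{t'\in T_w}L((u,t'),\bY').
\]
By (A), the terms with $t'\ne1$ vanish, because $t'$ has order prime to $p$ and has no fixed points. By (A) again, the remaining term $L(u,\bY')$ equals $L((g,t),\bY_w)$. Now use \eqref{e:R}.
\end{proof}

Here is the form of Lusztig's comparison theorem that we need.

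\begin{Thm}\label{t:comp}
For $g\in G$ and $t\in T_w$ one has $k_w(g,t)=h_w(g,t)$. Consequently
\[
R_{\theta,w}(g)=\sum_{t\in T_w}k_w(g,t)\,\theta(t).
\]
\end{Thm}

\begin{proof}
Let $\Gamma=\{(y,\Fr\, y)\}\subset\tG\times\tG$. The intersection $\Gamma\cap\bZ$ is, as a set, $\mu^{-1}(G)$. This is a finite disjoint union of fibres of $\nu$, each of them proper. For $g\in G$ and any $t\in\bT$, let $i_w(g,t)$ be the degree of the part of the zero-cycle $\Gamma^![\bZ_w]$ supported on $\nu^{-1}(g,t)$. We compare both sides of the theorem with $i_w$.

\smallskip\noindent{\it Step 1: $k_w(g,t)=i_w(g,t)$ for $t\in T_w$.}
Let $\bC$ be the closure of the graph $\{(w\Fr\, y,y):y\in\tG_{rs}\}$. The endomorphism $1\times\Fr$ of $\tG\times\tG$ is a flat homeomorphism, and over $\bG_{rs}$ the scheme-theoretic preimage of $\bZ_w$ is this graph. Hence $(1\times\Fr)^*[\bZ_w]=[\bC]$, and so $\Gamma^![\bZ_w]=\Delta^![\bC]$. Apply Lemma \ref{l:local} to $\nu:\tG\to\bG\times\bT$ and $\varphi=\Fr_w$. Over $\bG_{rs}$ the morphism $\kappa_\bC$ is the pull-back by $w\Fr$, so $\kappa_\bC$ is \eqref{e:kappa}. This proves the claim.

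\smallskip
It remains to show that $i_w(g,t)=h_w(g,t)$. Fix $g=su\in G$ and an arbitrary $t\in\bT$. Choose a reduced expression $w=\sigma_1\cdots\sigma_r$, and define integers $n_v$ by
\[
(1+\sigma_1)\cdots(1+\sigma_r)=\sum_{v\in W}n_v\,v
\]
in the group ring of $W$. Then $n_w=1$, and every other $v$ with $n_v\neq0$ is shorter than $w$. By induction on the length, it suffices to prove that
\begin{equation}\label{e:sums}
\sum_vn_v\,h_v(g,t)=\sum_vn_v\,i_v(g,t).
\end{equation}
The argument below includes the case $r=0$.

Let $\bP_j\supset\bB$ be the minimal parabolic subgroup of type $\sigma_j$. Put
\begin{align*}
\bH&=\{(x_0,\dots,x_r)\in\cB^{r+1}:\ x_{j-1},x_j\text{ have the same image in }\bG/\bP_j\},\\
\bX&=\{(x_0,\dots,x_r)\in\bH:\ x_r=\Fr\, x_0\}.
\end{align*}
The variety $\bH$ is an iterated $\mathbb P^1$-bundle over $\cB$ through $x_r$, and $\Fr$ has zero differential. So the scheme $\bX$ is smooth and projective. The group $G$ acts on it. Let $\bE$ be the open and closed subscheme of $\bX^g$ on which $x_0\in\cB(s,t)$. We show that both sides of \eqref{e:sums} equal $e(\bE)$.

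\smallskip\noindent{\it Step 2: the left side.}
Let $\beta=(x_0,x_r):\bH\to\cB\times\cB$. The $\bT$-fixed points of $\beta^{-1}(\bB,v\bB)$ are the sequences $x_j=v_j\bB$ with $v_0=1$, $v_j\in\{v_{j-1},v_{j-1}\sigma_j\}$ and $v_r=v$. There are $n_v$ of them, so this fibre has Euler characteristic $n_v$. The sheaves $R^j\beta_!\qlb$ are $\bG$-equivariant, and $\bO_v$ has connected stabilizers. Hence on $\bO_v$ they are constant, with the trivial equivariant structure.

Let $\bX'\subset\bX$ be the closed subset where $x_0\in\cB(s,t)$. It is the disjoint union of the preimages under $\beta$ of the sets $\bX_v\cap\cB(s,t)$, each embedded in $\bO_v$ by $x\mapsto(x,\Fr\, x)$. Additivity and the Leray spectral sequence give
\[
L(g,\bX')=\sum_vn_v\,h_v(g,t).
\]

Since $s$ has order prime to $p$, the scheme $\bX^s$ is smooth and projective. Let $\bM$ be its open and closed subscheme on which $x_0\in\cB(s,t)$. Since $s$ and $u$ generate the same group as $g$, we have $(\bX^s)^u=\bX^g$, and so $\bM^u=\bE$ as schemes. By (A) and Corollary \ref{c:lef},
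\[
L(g,\bX')=L(u,\bM)=e(\bE).
\]

\smallskip\noindent{\it Step 3: the right side.}
We now write the equations of $\bX$ with $\tG$ in place of $\cB$. Let $\mathbf q_j:\tG\to\tG_{\bP_j}$ be the projection, and consider
\begin{gather*}
f:\tG^{r+1}\longrightarrow(\tG\times\tG)\times\prod_{j=1}^r(\tG_{\bP_j}\times\tG_{\bP_j}),\\
f(y_0,\dots,y_r)=\bigl((y_0,y_r),\ (\mathbf q_jy_{j-1},\mathbf q_jy_j)_j\bigr).
\end{gather*}
Let $\Delta$ be the product of the diagonals in the last $r$ factors. Then $\bD=\Gamma\times\Delta$ is smooth of codimension $(r+1)d=\dim\tG^{r+1}$. Write $y_j=(g_j,x_j)$, so that $g_jx_j=x_j$. The equations of $f^{-1}(\bD)$ are
\[
g_0=g_1=\dots=g_r=\Fr\, g_0,\qquad(x_0,\dots,x_r)\in\bX .
\]
The equation $g_0=\Fr\, g_0$ defines the reduced finite scheme $G$. Therefore, as schemes,
\[
f^{-1}(\bD)=\coprod_{g_0\in G}\bX^{g_0},
\]
and the part where $\nu(y_0)=(g,t)$ is $\bE$. The normal bundle of $\bD$ is a sum of pull-backs of the tangent bundles of $\tG$ and of the $\tG_{\bP_j}$. By \eqref{e:trivial}, both it and the tangent bundle of $\tG^{r+1}$ have the class of a trivial bundle. So Lemma \ref{l:fulton} applies: the part of $\bD^![\tG^{r+1}]$ over $(g,t)$ has degree $e(\bE)$.

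On the other hand, $\bD^![\tG^{r+1}]=\Gamma^!\zeta$, where $\zeta=\Delta^![\tG^{r+1}]$ is a class of dimension $d$ on
\[
\tH=\tG\times_{\tG_{\bP_1}}\tG\times_{\tG_{\bP_2}}\cdots\times_{\tG_{\bP_r}}\tG .
\]
The map $\widetilde\beta=(y_0,y_r):\tH\to\bZ$ is proper. By \ref{ss:St}, $\widetilde\beta_*\zeta$ is a linear combination of the $[\bZ_v]$, and its coefficients can be read off over $\bG_{rs}$. There $\mathbf q_j$ is the quotient by the free action of $\sigma_j$. So $\tH_{rs}$ is the disjoint union of $2^r$ copies of $\tG_{rs}$, given by $y_{j-1}=\tau_jy_j$ with $\tau_j\in\{1,\sigma_j\}$. These copies are smooth of the expected dimension, so each has multiplicity one in $\zeta$. On each of them $y_0=\tau_1\cdots\tau_r\,y_r$. Hence
\[
\widetilde\beta_*\zeta=\sum_vn_v[\bZ_v],\qquad\text{and so}\qquad
\widetilde\beta_*\Gamma^!\zeta=\sum_vn_v\,\Gamma^![\bZ_v].
\]
Taking degrees over $(g,t)$ gives $e(\bE)=\sum_vn_v\,i_v(g,t)$. This proves \eqref{e:sums}.
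\end{proof}

\noindent{\bf Example.}
Let $\bG=\mathbf{SL}(2)$ and $w\ne1$, so that $\bX=\mathbb P^1$. For a regular unipotent $g$ and $t=1$, the scheme $\bE$ is a double point. Both sides of \eqref{e:sums} equal $1+1=e(\bE)$. Thus the non-reduced structure on $\bE$ is essential.

\section{Gauss sums on tori}

\subsection{}
For $w\in W$, a lift $w'$ and a character $\theta$ of $T_w$, put
\begin{equation}\label{e:gauss}
\gamma_\rho(w,\theta)=\eps(w')(-1)^nq^{-n/2}\sum_{x\in T_{\rho,w'}}\psi(\tr x)\,\theta(\mathbf p(x)).
\end{equation}
Let $a_w$ be the functions of Lemma \ref{l:ind} for $\cA=\PT$. Grothendieck's trace formula, applied to the Frobenius $w'\circ\Fr$ on the fibres of $\mathbf p$, gives
\[
a_w(t)=\eps(w)\eps(w')(-1)^nq^{-n/2}\sum_{x\in T_{\rho,w'},\ \mathbf p(x)=t}\psi(\tr x).
\]
By Fourier inversion on $T_w$,
\begin{equation}\label{e:a}
a_w=\frac{\eps(w)}{|T_w|}\sum_\theta\gamma_\rho(w,\theta)\,\theta^{-1}.
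\end{equation}

\noindent{\it Remark.}
The factor $\eps(w')$ of \eqref{e:gauss} is absent from the corresponding sum in \S1.2 of the arXiv version of \cite{BK}. It is needed: the sums of $\psi(\tr x)$ over the two tori of $\GL(2,F)$ are $1$ and $-1$. The definition \eqref{e:def} is not affected.

\begin{Lem}\label{l:HD}
The number $\gamma_\rho(w,\theta)$ is independent of $w'$ and depends only on the geometric conjugacy class of $(w,\theta)$.
\end{Lem}

\begin{proof}
Consider the characters $\xi_i=\theta\circ\Nm_w\circ\lambda_i$ of $\FF_{q^m}^\times$. Since $W$ permutes the $\lambda_i$, the multiset $\{\xi_1,\dots,\xi_n\}$ depends only on the geometric conjugacy class. We express $\gamma_\rho(w,\theta)$ in terms of this multiset.

For a character $\eta$ of $\FF_{q^a}^\times$, put $\mathfrak g(\eta)=-\sum_{x\neq0}\eta(x)\psi(\Tr_{\FF_{q^a}/F}x)$. The Hasse--Davenport relation says that composing $\eta$ with the norm from an extension of degree $b$ raises $\mathfrak g(\eta)$ to the power $b$. Let $o$ be an orbit, of size $a$, of the map $\xi\mapsto\xi^q$ on characters of $\FF_{q^m}^\times$. Each $\xi\in o$ comes by the norm from a character $\eta$ of $\FF_{q^a}^\times$, and $\mathfrak g(o):=\mathfrak g(\eta)$ depends only on $o$.

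We have $\Fr_w\lambda_i(x)=\lambda_{w'(i)}(x^q)$, whence $\xi_{w'(i)}^q=\xi_i$. So along a cycle of $w'$ of length $l$, the $\xi_i$ run $l/a$ times through one orbit $o$ of size $a$. Choose an index $i$ in the cycle. The coordinate $x_i$ identifies the corresponding factor of $T_{\rho,w'}$ with $\FF_{q^l}^\times$. On this factor $\tr$ is the field trace, and $\theta\circ\mathbf p$ is the character
\[
\eta'(x)=\theta\Bigl(\prod_{j=0}^{l-1}\Fr_w^j\lambda_i(x)\Bigr).
\]
Its composite with the norm from $\FF_{q^m}$ is $\xi_i$. Since norms are surjective, the Hasse--Davenport relation gives $\mathfrak g(\eta')=\mathfrak g(o)^{l/a}$. Finally, $\eps(w')(-1)^n$ is the product of one factor $-1$ for each cycle. Therefore
\[
\gamma_\rho(w,\theta)=q^{-n/2}\prod_o\mathfrak g(o)^{m_o},
\]
where $m_o$ is the multiplicity of any element of $o$ in the multiset.
\end{proof}

\section{$\gamma$-sheaves: proof of the main result}

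By Lemma \ref{l:HD}, (B) and (C), there is a unique central function $\Psi_{G,\rho}$ on $G$ such that $\sum_g\Psi_{G,\rho}(g)\pi(g)$ is the scalar $\gamma_\rho(w,\theta)$ whenever the irreducible representation $\pi$ occurs in $R_{\theta,w}$.

\begin{Prop}\label{p:main}
One has $\chi(\PG)=\Psi_{G,\rho}$.
\end{Prop}

\begin{proof}
The constituents of $R_{\theta^{-1},w}$ are the duals of those of $R_{\theta,w}$. So convolution with $\Psi_{G,\rho}$ multiplies the function $R_{\theta^{-1},w}$ by $\gamma_\rho(w,\theta)$. Convolving (C) with $\Psi_{G,\rho}$, we obtain
\begin{equation}\label{e:LL}
\Psi_{G,\rho}=\frac{q^{-N}}{|W|}\sum_{w\in W}\frac{\eps(w)}{|T_w|}\sum_\theta\gamma_\rho(w,\theta)\,R_{\theta^{-1},w}.
\end{equation}
Substituting \eqref{e:a} into Lemma \ref{l:ind} and applying Theorem \ref{t:comp}, we obtain the same expression for $\chi(\PG)$.
\end{proof}

\subsection{The standard representation of $\GL(n)$}\label{ss:gln}
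Let $\bG=\GL(n)$ and let $\rho=\mathrm{st}$ be the standard family. Then $\mathbf p$ is the identity and $w'=w$, so the sign in \ref{ss:sheaves} is $1$. Since $\tr\circ\,\alpha=\tr\circ\,\mu$ and $n+2N=n^2$, we have
\[
\Ind_\bT^\bG\PT=\tr^*\cL_\psi\otimes\mu_!\qlb\,[n^2](\tfrac{n^2}2),
\]
with $W$ acting on the second factor. Now $(\mu_!\qlb)^W=\qlb$, because this holds over $\bG_{rs}$ and both sides are shifted intermediate extensions. Proposition \ref{p:main} therefore gives $\Psi_{G,\mathrm{st}}(g)=(-1)^nq^{-n^2/2}\psi(\tr g)$. In other words,
\begin{equation}\label{e:kondo}
\gamma_\psi(\pi')=\gamma_{\mathrm{st}}(w',\theta')\quad\text{whenever $\pi'$ occurs in $R_{\theta',w'}$.}
\end{equation}
This recovers a formula of Kondo \cite{Ko}.

\subsection{Proof of Theorem \ref{t:main}}
Return to arbitrary $\bG$ and $\rho$, and let $\pi,w,\theta,w',\pi'$ be as in \ref{ss:functions}. By \eqref{e:kondo} and \eqref{e:gauss},
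\[
\gamma_\psi(\pi')=\gamma_{\mathrm{st}}(w',\theta\circ\mathbf p)=\gamma_\rho(w,\theta),
\]
which is the scalar by which $\Psi_{G,\rho}$ acts on $\pi$. Hence \eqref{e:def} is independent of all choices, and $\Phi_{G,\rho,\psi}=\Psi_{G,\rho}$. The theorem now follows from Proposition \ref{p:main}.\qed

\end{document}
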